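# Coded Placement for Decentralized Caching with an Unknown Number of Users

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider decentralized coded caching, in which users fill their caches independently and without knowing how many of them will request files. Among uncoded placements, caching bits uniformly at random is optimal for all numbers of users at once. Known coded placements do better when they are designed for a given number of users. We show that this knowledge is unnecessary. For every library of at least two files and every nontrivial cache size, one coded placement achieves a strictly lower worst-case rate than the uncoded optimum for every number of users $K\ge2$. The main tool is a delivery scheme that retains the uncoded rate when each user caches in its own, arbitrarily chosen, basis. We then reduce the largest ratio between the decentralized rate and the centralized Maddah-Ali–Niesen rate from $3/2$ to at most $4/3$, and to at most $5/4$ when the library size is a multiple of the cache size. Finally, we characterize the rates simultaneously achievable for two and three users with a large library. This shows that no code can bring the ratio below $12/11$.

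## I. Introduction

Coded caching uses local memories to turn distinct file requests into multicast transmissions [1]. The original scheme coordinates the caches of a known set of users. In the decentralized scheme of [2], each user instead stores a random subset of the library, by a rule that depends on neither the identities nor the number of the other users. Yu, Maddah-Ali and Avestimehr proved that this rule, with an improved delivery, is optimal among uncoded decentralized placements for all numbers of users simultaneously [3]. For unrestricted placements, they showed that it is optimal within a factor of about two [4]. The decentralized rate of [2] is at most $3/2$ times the centralized rate of [1], and this factor is attained [5].

*Motivation*: Coded placement recovers some or all of this loss when the number of active users is known. Decentralized placements based on MDS codes were proposed in [6], [7], and subspace coding attains the centralized rate for three users [8]. The hotplug model [9], [10] assumes that the number of active users is known but their identities are not. In that model, Tuninetti recently attained the rate of the centralized scheme of [3] for all parameters using Reed–Muller codes [11].

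These gains are obtained by matching the code to the number of users. If many more users arrive, their caches need not share a common basis, so the usual multicast messages cannot be formed. To the best of our knowledge, it has remained open whether coded placement can improve on the uncoded optimum in the original setting of [2], [3], where one placement must serve every number of users.

*Contributions*: First, we show that a common basis is not needed. If each user applies its own invertible transformation to each block before sampling it, the optimal uncoded decentralized rate remains achievable (Proposition 1). The delivery aligns interference across blocks with matching random choices. This matching is borrowed from ergodic interference alignment [12], and the use of one array axis per message resembles zigzag codes [13].

Second, we use this freedom to answer the question above. One placement attains the centralized rate at a chosen number of users and is never worse than uncoded placement at any other (Proposition 2). Splitting the files among such placements gives a strict improvement for all $K\ge2$ at once (Proposition 3). A particular split reduces the factor $3/2$ to $4/3$ (Proposition 4).

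Third, we prove that an unknown number of users has a cost under arbitrary codes, and determine this cost for two and three users (Proposition 5). In contrast, under uncoded placement a single placement is optimal for every number of active users [3], [10].

*Organization*: Section II gives the model and Section III recalls the uncoded benchmarks. Section IV develops the delivery scheme. Section V constructs the placements and states the main results. Section VI gives a numerical example and Section VII concludes. Two proofs are deferred to the Appendix.

*Notation*: We write $[n]=\{1,\ldots,n\}$. The field $\mathbb F_q$ has characteristic two, and $\binom nk=0$ for $k>n$. For a tuple $\mathbf i$, the tuple $\mathbf i[n\to j]$ has its $n$th entry replaced by $j$.

## II. System Model

A server holds $N$ independent, uniformly distributed files $W_1,\ldots,W_N$ of $F$ bits each. Every user has a cache of $MF$ bits. We put $\mu\triangleq M/N$ and assume $0<\mu<1$.

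In the placement phase, user $k$ draws a seed $\omega_k$ and stores $Z_k=\phi(\omega_k,W_1,\ldots,W_N)$. The seeds are i.i.d. and independent of the files. Neither their distribution nor $\phi$ depends on the number of users. The placement is *uncoded* if $Z_k$ is a subset of the library bits selected by $\omega_k$.

In the delivery phase, users $1,\ldots,K$ each request one file, and the server broadcasts one message over a noiseless link. As in [2], [3], the requests and the random choices of the active users are then known to all parties.

A *profile* $R=(R(K))_{K\ge1}$ is *achievable* if there is one placement for each $F$ with the following property. For every fixed $K$ and every demand, a message of at most $(R(K)+o(1))F$ bits lets all users decode with error probability $o(1)$ as $F\to\infty$.

We use three elementary facts.

1. *Splitting.* If $R_j$ is achievable at $\mu_j$, then a finite convex combination $\sum_jp_jR_j$ is achievable at $\sum_jp_j\mu_j$. Each file is split in the proportions $p_j$.
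2. *Closure.* At fixed $\mu$, a pointwise limit of achievable profiles $R_j$ is achievable. It suffices to let $j$ grow slowly with $F$.
3. *Overflow.* A cache may exceed its size by $o(F)$ bits, since the excess can be discarded and unicast during delivery.

## III. Uncoded (Classical) Placement

Define

$$
\psi(\mu,D)\triangleq\sum_{i=1}^D(1-\mu)^i=\frac{1-\mu}{\mu}\left(1-(1-\mu)^D\right).
$$

By [3, Sec. VI], a profile is achievable with uncoded placement if and only if, for every $K$, it is at least

$$
R_{\mathrm U}(K)\triangleq\psi(\mu,\min\{K,N\}). \tag{1}
$$

The centralized placement of [1] for $m$ users divides each file into equal pieces indexed by the $t$-subsets $\mathcal T\subseteq[m]$. User $k$ stores the pieces with $k\in\mathcal T$. By [3, Sec. IV], every demand with $D$ distinct files can then be delivered at rate

$$
r_{m,t}(D)\triangleq\frac{\binom m{t+1}-\binom{m-D}{t+1}}{\binom mt}=\sum_{i=1}^D\frac{\binom{m-i}{t}}{\binom mt}\le\frac{m-t}{t+1}. \tag{2}
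$$

Let $R_{\mathrm C}(K)$ be the piecewise linear function of $\mu$ through the points $\left(\frac tK,\frac{K-t}{t+1}\right)$, $0\le t\le K$. For $N\ge K$, this is the optimal centralized rate under uncoded placement [3, Cor. 1]. In particular, it is nondecreasing in $K$. By convexity,

$$
R_{\mathrm C}(K)\ge\frac{K(1-\mu)}{1+K\mu}. \tag{3}
$$

To compare (1) and (2), put $\nu=t/m$ with $0<t<m$. The $i$th summand in (2) is at most $(1-\nu)^i$, and the second equals $(1-\nu)^2-\nu(1-\nu)/(m-1)$. Hence

$$
r_{m,t}(D)\le\psi(\nu,D)-\frac{\nu(1-\nu)}{m-1},\qquad 2\le D\le m. \tag{4}
$$

## IV. Rotated Placement

Divide every file into blocks in $\mathbb F_q^b$. Let $\mathbf G$ be a random invertible $b\times b$ matrix with an arbitrary distribution. Let $\mathcal S\subseteq[b]$ be a random set, independent of $\mathbf G$, such that

$$
\Pr\{e\in\mathcal S\}=\mu\qquad\text{for all }e\in[b]. \tag{5}
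$$

At each block position, each user draws an independent copy of $(\mathbf G,\mathcal S)$. For the block $\mathbf w$ of every file at that position, it stores the entries of $\mathbf G\mathbf w$ indexed by $\mathcal S$. We call this a *rotated placement*. With probability tending to one, it meets the cache constraint up to $o(F)$ bits.

**Proposition 1.** Under any rotated placement with $q\ge Kb$, every demand of $K$ users for $D$ distinct files can be delivered at rate $\psi(\mu,D)+o(1)$.

### A. Proof of Proposition 1

Label the requested files $1,\ldots,D$, and let $\mathcal K_n$ be the set of users requesting file $n$.

*1) Arranging the blocks:* Sort the positions into finitely many classes according to $(\mathbf G_1,\ldots,\mathbf G_K)$. We treat each class separately, so these matrices are now fixed.

Give each position the labels $\sigma_n=(\mathcal S_k)_{k\in\mathcal K_n}$, $n\in[D]$. Within a class, the $D$ labels are independent and have their original distributions.

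Fix a large integer $L$. For each $n$, choose a list $\sigma_n^1,\ldots,\sigma_n^L$ of possible values of $\sigma_n$, in which the frequency of each value is within $1/L$ of its probability. For $k\in\mathcal K_n$ and $e\in[b]$, let $\mathcal J_{k,e}$ be the set of $j\in[L]$ such that user $k$'s set in $\sigma_n^j$ contains $e$. By (5),

$$
a\triangleq\min_{k,e}|\mathcal J_{k,e}|=\mu L+O(1),
$$

so $0<a<L$ for large $L$.

An *array* consists of $aL^D$ distinct positions, indexed by $(\mathbf i,c)\in[L]^D\times[a]$, such that position $(\mathbf i,c)$ has labels $(\sigma_1^{i_1},\ldots,\sigma_D^{i_D})$. The frequency of each label tuple in an array is at most $1+O(1/L)$ times its probability. By the law of large numbers, with probability tending to one, disjoint arrays cover all but a fraction $O(1/L)$ of the class. The requested blocks outside the arrays are sent uncoded.

Consider one array, and let $\mathbf w_n(\mathbf i,c)$ be the block of file $n$ at position $(\mathbf i,c)$.

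*2) Choosing the codes:* For each $n$, we construct an $a$-dimensional subspace $\mathcal C_n\subset\mathbb F_q^L$ with the following property:

$$
\text{for all }k\in\mathcal K_n,\ e\in[b],\text{ no nonzero vector of }\mathcal C_n\text{ vanishes on }\mathcal J_{k,e}. \tag{6}
$$

The vectors vanishing on $\mathcal J_{k,e}$ form a subspace $\mathcal N_{k,e}$ of dimension at most $L-a$. Suppose $\mathcal C$ satisfies (6) and has dimension less than $a$. The spaces $\mathcal C+\mathcal N_{k,e}$ are proper, and there are at most $Kb\le q$ of them. Their union therefore has fewer than $q^L$ elements. Adjoining a vector outside this union preserves (6), and repeating this step gives $\mathcal C_n$.

Let the columns of $\mathbf C_n\in\mathbb F_q^{L\times a}$ be a basis of $\mathcal C_n$, and let $\mathbf H_n\in\mathbb F_q^{(L-a)\times L}$ have kernel $\mathcal C_n$.

*3) Transmission:* For $\mathbf i\in[L]^D$ and $c'\in[L-a]$, define

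$$
\mathbf x(\mathbf i,c')=\sum_{n=1}^D\sum_{c=1}^a\mathbf C_n(i_n,c)\sum_{j=1}^L\mathbf H_n(c',j)\,\mathbf w_n(\mathbf i[n\to j],c). \tag{7}
$$

Fix $c'$ and one of the $b$ entries. The $n$th term depends on $i_n$ only through $\mathbf C_n(i_n,c)$, so it is annihilated by $\mathbf H_n$ acting along axis $n$. The sum, as a function of $\mathbf i$, thus lies in the kernel of $\mathbf H_1\otimes\cdots\otimes\mathbf H_D$. This kernel has dimension $L^D-(L-a)^D$.

The server conveys $\mathbf x$ by sending its coordinates in a basis of the kernel. The rate is

$$
\frac{(L-a)\left(L^D-(L-a)^D\right)}{aL^D}=\psi(a/L,D). \tag{8}
$$

*4) Decoding:* Take $k\in\mathcal K_n$ and $e\in[b]$, and fix all coordinates of $\mathbf i$ except the $n$th. Define $\mathbf U\in\mathbb F_q^{L\times a}$ by

$$
\mathbf U(j,c)=\big(\mathbf G_k\mathbf w_n(\mathbf i[n\to j],c)\big)_e .
$$

The user has cached the rows of $\mathbf U$ indexed by $\mathcal J_{k,e}$.

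For $i_n\in\mathcal J_{k,e}$, the user computes entry $e$ of $\mathbf G_k\mathbf x(\mathbf i,c')$. The coefficients in (7) are scalars, so they commute with $\mathbf G_k$. Every term with $n'\ne n$ involves only positions whose $n$th coordinate is $i_n$. At these positions the user has cached entry $e$ of the transformed block of every file. It cancels these terms and obtains

$$
\big(\mathbf C_n(\mathbf H_n\mathbf U)^{\mathsf T}\big)(i_n,c'),\qquad i_n\in\mathcal J_{k,e},\ c'\in[L-a].
$$

By (6), the rows of $\mathbf C_n$ indexed by $\mathcal J_{k,e}$ have rank $a$. The user therefore recovers $\mathbf H_n\mathbf U$.

Two matrices that share this product and the cached rows differ by a matrix whose columns lie in $\mathcal C_n$ and vanish on $\mathcal J_{k,e}$. By (6) again, $\mathbf U$ is determined. Varying $e$ and the fixed coordinates, and then inverting $\mathbf G_k$, recovers all requested blocks in the array.

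The total rate is $\psi(\mu,D)+O(1/L)$. Letting $L$ grow slowly with $F$ completes the proof. ∎

### B. Insight

Take $b=2$, let $\mathcal S$ be $\{1\}$ or $\{2\}$ with equal probability, and let the demands be distinct. With $L=2$ and $a=1$, the signal (7) becomes

$$
\mathbf x(\mathbf i)=\sum_{n=1}^K\big(\mathbf w_n(\mathbf i[n\to1])+\mathbf w_n(\mathbf i[n\to2])\big).
$$

Moving along axis $n$ changes the cached entry of user $n$ only. That user thus sees a new entry of its own file, while every other user sees entries it can cancel. The $2^K$ signals sum to zero, which gives rate $1-2^{-K}$.

The server combines whole blocks, so each user can decode in its own basis. The distribution of $\mathbf G$ is therefore free to be chosen for another purpose.

## V. Determinant Placement and File Splitting

### A. Targeting One Number of Users

Fix $0<t<m$ and put $b=\binom mt$. We regard a block as an alternating $t$-linear form $w$ on $\mathbb F_q^m$, as in determinant codes for distributed storage [14], [15].

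Given a basis $\mathbf y_1,\ldots,\mathbf y_m$ and a $t$-subset $\mathcal T$, let $w(\mathbf y_{\mathcal T})$ be the value of $w$ on the basis vectors indexed by $\mathcal T$. These $b$ values are coordinates of $w$. A change of basis transforms them linearly and invertibly.

In the placement $\Delta(m,t)$, a user draws a uniform ordered basis and an independent uniform index $u\in[m]$. It stores $w(\mathbf y_{\mathcal T})$ for all $\mathcal T\ni u$. Each file is divided into $m$ equal *layers*, and the draw at a position is used in all layers. On each layer this is a rotated placement with $\mu=t/m$.

**Proposition 2.** At $\mu=t/m$, the following profile is achievable:

$$
R_{m,t}(K)=
\begin{cases}
r_{m,t}(\min\{K,N\}), & K\le m,\\[4pt]
\min\left\{\dfrac Km\cdot\dfrac{m-t}{t+1},\ R_{\mathrm U}(K)\right\}, & K>m.
\end{cases} \tag{9}
$$

In particular, $R_{m,t}(K)\le R_{\mathrm U}(K)$ for every $K$.

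The value at $K=m$ is the centralized rate, which is attained in the hotplug model in [11]. The new feature is the simultaneous guarantee for all $K$.

*1) Proof of Proposition 2:* At a given position, let $\mathbf v_k$ be the vector $\mathbf y_u$ drawn by user $k$. By multilinearity and alternation, its cache determines $w(\mathbf v_k,\mathbf z_2,\ldots,\mathbf z_t)$ for all $\mathbf z_2,\ldots,\mathbf z_t$.

Call the position *good* if every $\min\{K,m\}$ of the vectors $\mathbf v_1,\ldots,\mathbf v_K$ are linearly independent. These vectors are independent and uniform among the nonzero vectors. A position therefore fails to be good with probability at most $2^K/(q-1)$. In the next two deliveries, the requested blocks at such positions are sent uncoded.

Suppose $K\le m$. At a good position, extend the vectors to a basis $\mathbf v_1,\ldots,\mathbf v_m$. User $k$ knows $w(\mathbf v_{\mathcal T})$ whenever $k\in\mathcal T$, which is the centralized placement of Section III. Give the $m-K$ absent users the demand of user 1 and apply (2).

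Suppose $K>m$. Arrange the users on a cycle and consider the $K$ windows of $m$ consecutive users. Each user lies in $m$ windows, and is assigned a different layer of its file in each. At a good position, the vectors of any window form a basis. By (2), that window can be served with $(m-t)/(t+1)$ blocks. This gives the first term of the minimum in (9).

Alternatively, the server applies Proposition 1 to each layer, which gives the second term once $q\ge Kb$.

Letting $q\to\infty$ and using closure proves (9). The last assertion follows from (4) and $r_{m,t}(1)=1-\mu$. ∎

### B. Improving on Uncoded Placement for All Numbers of Users

We can now state the main result.

**Proposition 3.** For every $N\ge2$ and every $0<\mu<1$, there is an achievable profile with $R(1)=R_{\mathrm U}(1)=1-\mu$ and

$$
R(K)<R_{\mathrm U}(K)\qquad\text{for all }K\ge2.
$$

The placement is linear and encodes each file separately.

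*1) Proof of Proposition 3:* Fix $J\ge2$. We first find an achievable profile $R^{(J)}\le R_{\mathrm U}$ that is strictly smaller at $K=J$.

There are pairs $(m,t)$ with $m$ arbitrarily large such that $\nu=t/m$ satisfies $|\nu-\mu|\le m^{-2}$. For rational $\mu$ take $\nu=\mu$, and otherwise use Dirichlet's approximation theorem. Take $m\ge J$ large enough that $0<t<m$.

Modify $\Delta(m,t)$ independently at each draw, as follows.

- If $\nu\ge\mu$, replace $\mathcal S$ by $\emptyset$ with probability $\epsilon=(\nu-\mu)/\nu$.
- If $\nu<\mu$, replace $\mathcal S$ by $[b]$ with probability $\epsilon=(\mu-\nu)/(1-\nu)$.

Then $\epsilon=O(m^{-2})$ and (5) holds exactly. By Proposition 1, this placement achieves $R_{\mathrm U}(K)$ for every $K$ as $q\to\infty$.

For $K=J$, the server uses a different delivery. A position is modified by some user with probability at most $J\epsilon$, and the requested blocks there are sent uncoded. The other positions are served as in Proposition 2. Put $D=\min\{J,N\}\ge2$. By (4) and the bound $|\partial\psi(\mu,D)/\partial\mu|\le J^2$, the rate as $q\to\infty$ is at most

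$$
r_{m,t}(D)+J^2\epsilon\le R_{\mathrm U}(J)-\frac{\nu(1-\nu)}{m-1}+J^2\left(m^{-2}+\epsilon\right).
$$

For large $m$ this is strictly below $R_{\mathrm U}(J)$, which gives $R^{(J)}$.

By splitting and closure, the profile $R=\sum_{J\ge2}2^{1-J}R^{(J)}$ is achievable. At any $K\ge2$, every $R^{(J)}(K)$ is at most $R_{\mathrm U}(K)$, and the one with $J=K$ is strictly smaller. ∎

*2) Insight:* The part of each file designed for $J$ users gains when $J$ users arrive. By Proposition 1, it loses nothing when any other number arrives. The gains of the different parts therefore add up. The excluded cases $K=1$ and $N=1$ allow no improvement, since there $R_{\mathrm U}=1-\mu$ meets the cut-set bound.

### C. The Gap to Centralized Caching

At $\mu=1/2$ and $N\ge2$, we have $R_{\mathrm U}(2)=\frac32R_{\mathrm C}(2)$. No uncoded decentralized placement can therefore improve the factor $3/2$ of [5]. A split among a few determinant placements does.

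**Proposition 4.** For every $N$ and $\mu$, there is an achievable profile with

$$
R(K)\le\tfrac43R_{\mathrm C}(K)\qquad\text{for all }K.
$$

If $1/\mu$ is an integer, the factor $4/3$ can be replaced by $5/4$.

The proof is given in Appendix A. The next result limits any further improvement. It holds for all placements and deliveries, including nonlinear ones and those that mix files.

**Proposition 5.** Every achievable profile satisfies

$$
R(2)+2R(3)\ge5-6\mu-\frac3N. \tag{10}
$$

As $N\to\infty$ at fixed $\mu$, the set of achievable pairs $(R(2),R(3))$ converges to the region

$$
R(2)\ge R_{\mathrm C}(2),\qquad R(3)\ge R_{\mathrm C}(3),\qquad R(2)+2R(3)\ge5-6\mu. \tag{11}
$$

We prove achievability here and the converse in Appendix B.

*1) Achievability of Proposition 5:* For $N\ge3$, Proposition 2 gives the following points.

| Placement | $\mu$ | $R(2)$ | $R(3)$ |
|---|---|---|---|
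| $\Delta(3,1)$ | $1/3$ | $1$ | $1$ |
| $\Delta(2,1)$ | $1/2$ | $1/2$ | $3/4$ |
| $\Delta(4,2)$ | $1/2$ | $2/3$ | $2/3$ |
| $\Delta(3,2)$ | $2/3$ | $1/3$ | $1/3$ |

All four meet the third constraint of (11) with equality. For $1/3\le\mu\le2/3$, splitting between $\Delta(2,1)$ and either $\Delta(3,1)$ or $\Delta(3,2)$ also meets the first with equality. Using $\Delta(4,2)$ in place of $\Delta(2,1)$ meets the second instead. These are the two corners of (11), and further splitting gives the edge between them.

For $\mu<1/3$, split between $\Delta(3,1)$ and empty caches. For $\mu>2/3$, split between $\Delta(3,2)$ and full caches. Both choices attain $(R_{\mathrm C}(2),R_{\mathrm C}(3))$. ∎

*2) Insight:* At $\mu=1/2$, the two-user rate is minimized by independent caches, whereas the three-user rate benefits from overlapping ones. Since $R_{\mathrm C}(2)+2R_{\mathrm C}(3)=11/6$, a guarantee $R\le\gamma R_{\mathrm C}$ for all $N$ requires $\gamma\ge12/11$ by (10). The best factor valid for all parameters thus lies in $[12/11,\,4/3]$.

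## VI. Numerical Results and Analysis

The table evaluates the formulas above at $\mu=1/2$ and $N\ge K$. The split is that of Appendix A, with weights $3/8$, $3/8$ and $1/4$ on $\Delta(2,1)$, $\Delta(4,2)$ and $\Delta(6,3)$.

| $K$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|
| $R_{\mathrm U}$ | 0.750 | 0.875 | 0.938 | 0.969 | 0.984 | 0.992 | 0.996 |
| $\Delta(4,2)$ | 0.667 | 0.667 | 0.667 | 0.833 | 0.984 | 0.992 | 0.996 |
| Split | 0.613 | 0.719 | 0.789 | 0.863 | 0.926 | 0.963 | 0.996 |
| $R_{\mathrm C}$ | 0.500 | 0.667 | 0.667 | 0.750 | 0.750 | 0.800 | 0.800 |

The last row uses a different placement for each $K$, while each other row uses one placement throughout. The placement $\Delta(4,2)$ meets the centralized rate at $K=3$ and $K=4$, and returns to the uncoded rate from $K=6$. The split spreads the gain over a wider range. The strict gain for all $K$ in Proposition 3 uses a number of parts that grows with $F$.

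## VII. Conclusion and Future Work

Coded placement strictly improves on the optimal uncoded decentralized scheme for all numbers of users $K\ge2$ simultaneously, at every nontrivial cache size. It also reduces the largest ratio to the centralized rate to at most $4/3$, although no placement reduces it to one.

We have not determined the whole set of achievable profiles, nor the best factor within $[12/11,\,4/3]$. Our results are also asymptotic in the file size, which for Proposition 1 grows at least exponentially in the number of distinct requests. Obtaining the same gains with short files remains open.

## Appendix

### A. Proof of Proposition 4

Put $\lambda=(1-\mu)/\mu$ and $\tau=K\mu$. Then (3) reads $R_{\mathrm C}(K)\ge\lambda\tau/(1+\tau)$.

*1) The range $\mu\le1/2$:* For $t\in\{1,2,3\}$, put $x=t/\mu\ge2t$ and $h=\lfloor x\rfloor$. Let $m_t$ be the random variable on $\{h,h+1\}$ with $\mathbb E[t/m_t]=\mu$. By splitting, the profiles $P_t=\mathbb E[R_{m_t,t}]$ are achievable at $\mu$. So is

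$$
R=\sum_{t=1}^3p_tP_t,\qquad (p_1,p_2,p_3)=\left(\tfrac38,\tfrac38,\tfrac14\right).
$$

The identity $m_t=2h+1-h(h+1)/m_t$ gives

$$
\mathbb E[m_t-t]=(1+\eta_t)\,t\lambda,\qquad \eta_t=\frac{(x-h)(h+1-x)}{x(x-t)}\le\frac1{8t^2}.
$$

Moreover, $\eta_1\le1/12$. This is immediate for $x\ge3$. For $2\le x\le3$ it is the inequality $13x^2-61x+72\ge0$, whose discriminant is negative. Consequently,

$$
p_1\eta_1\le\tfrac1{32},\qquad p_2\eta_2+p_3\eta_3\le\tfrac3{256}+\tfrac1{288}<\tfrac1{64}. \tag{12}
$$

All $\eta_t$ vanish if $1/\mu$ is an integer.

Since $K$ is an integer, $\tau\le t$ implies $K\le m_t$, and $\tau\ge t$ implies $K\ge m_t$. Hence (9) gives

$$
\frac{P_t(K)}{\lambda}\le
\begin{cases}
(1+\eta_t)\dfrac t{t+1}, & \tau\le t,\\[6pt]
\min\left\{\dfrac{\tau}{t+1},\ 1+\eta_t\right\}, & \tau\ge t.
\end{cases} \tag{13}
$$

Suppose first that $\tau\ge1$, and define

$$
g(\tau)=\sum_{t=1}^3p_t\min\left\{1,\frac{\max\{t,\tau\}}{t+1}\right\}.
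$$

This function is linear between consecutive integers. Its values at $\tau=1,2,3,4$ are $\frac58,\frac{13}{16},\frac{15}{16},1$, and it is constant thereafter. The concave increasing function $\frac54\tau/(1+\tau)$ takes the values $\frac58,\frac56,\frac{15}{16},1$ at the same points, so it dominates $g$.

By (12) and (13), $R(K)/\lambda$ exceeds $g(\tau)$ by at most $1/64$ for $1\le\tau\le2$, and by at most $3/64$ for $\tau\ge2$. In both cases the excess is at most $\frac1{12}\tau/(1+\tau)$. This proves the factor $4/3$, and the factor $5/4$ when all $\eta_t$ vanish.

Suppose next that $\tau<1$, so that $K\le n\triangleq\lfloor1/\mu\rfloor$. For all $K\le n$,

$$
R_{\mathrm C}(K)=\sum_{i=1}^K(1-i\mu),\qquad R(K)\le\sum_{i=1}^Kf_i,\qquad f_i\triangleq\sum_{t=1}^3p_t\,\mathbb E\left[\frac{\binom{m_t-i}{t}}{\binom{m_t}{t}}\right].
$$

The sequence $f_0,\ldots,f_n$ is convex, with $f_0=1$ and $f_1=1-\mu$. Thus $f_i-(1-i\mu)$ is nonnegative and nondecreasing, while $1-i\mu$ is nonnegative and decreasing. The ratio $\sum_{i=1}^Kf_i/R_{\mathrm C}(K)$ is therefore largest at $K=n$. There,

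$$
R_{\mathrm C}(n)=\frac{\mathbb E[m_1-1]}2\ge\frac\lambda2,\qquad
\sum_{i=1}^nf_i\le\lambda\sum_{t=1}^3p_t(1+\eta_t)\frac t{t+1}\le\lambda\left(\frac58+\frac1{32}\right).
$$

The ratio is at most $21/16<4/3$, and at most $5/4$ when all $\eta_t$ vanish.

*2) The range $1/2\le\mu\le2/3$:* Split between the profile just constructed at $\mu=1/2$ and $R_{3,2}$. The resulting rate is linear in $\mu$. It suffices to compare it with $R_{\mathrm C}$ at the endpoints and at the breakpoints of $R_{\mathrm C}$.

- For $K\le4$ there is no interior breakpoint. The ratio is at most $5/4$ at $\mu=1/2$. At $\mu=2/3$, it is $1$ for $K\le3$ and at most $(4/9)/(7/18)=8/7$ for $K=4$.
- For $K=5$ and $\mu=\frac12,\frac35,\frac23$, the rate is at most $\frac78,\frac{13}{20},\frac12$, respectively. The values of $R_{\mathrm C}(5)$ are $\frac34,\frac12,\frac25$.
- For $K\ge6$, the endpoint rates are at most $1$ and $\frac12$. Also $R_{\mathrm C}(K)\ge R_{\mathrm C}(6)$, which is linear on this range with endpoint values $\frac34$ and $\frac25$.

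Every ratio is at most $4/3$.

*3) The range $2/3\le\mu\le3/4$:* Split between $R_{3,2}$ and $R_{4,3}$, and put $\delta=1-\mu\ge1/4$. For $K\le3$, the rate is $\delta=R_{\mathrm C}(K)$. For $K\ge4$, the endpoint bounds $1/2$ and $1/3$ give

$$
R(K)\le2\delta-\frac16\le\frac43\left(\frac{5\delta}3-\frac16\right)=\frac43R_{\mathrm C}(4)\le\frac43R_{\mathrm C}(K).
$$

*4) The range $\mu\ge3/4$:* Here $R_{\mathrm U}(K)\le\lambda\le\frac43(1-\mu)\le\frac43R_{\mathrm C}(K)$. ∎

### B. Converse of Proposition 5

For at most five users, the optimal centralized rate over all codes tends to $R_{\mathrm C}(K)$ as $N\to\infty$ [4]. Fixing a good realization of the seeds turns a decentralized scheme into a centralized one. This gives the first two constraints in (11), and it remains to prove (10).

All entropies below are conditioned on $(\omega_1,\omega_2,\omega_3)$ and divided by $F$. We omit the $o(1)$ terms from Fano's inequality. Put $I=I(Z_1;Z_2)$.

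*1) Two users:* Let $X$ be the message when only users 1 and 2 are active, with demands $(i,j)$. Successive decoding, as in [4], gives

$$
R(2)\ge H(X\mid Z_1)\ge H(W_i\mid Z_1)+H(W_j\mid Z_1,Z_2,W_i).
$$

By subadditivity, $\sum_iH(W_i\mid Z_1)\ge N-M$. Likewise, for each $i$,

$$
\sum_jH(W_j\mid Z_1,Z_2,W_i)\ge N-1-H(Z_1,Z_2)\ge N-1-2M+I.
$$

Averaging over $(i,j)\in[N]^2$ yields

$$
R(2)\ge2-3\mu+\frac{I-1}N. \tag{14}
$$

*2) Three users:* Choose $i$ and $j$, not necessarily distinct, with $H(W_i\mid Z_1)\ge1-\mu$ and $H(W_j\mid Z_2)\ge1-\mu$. Let $X_n$ be the message for the demands $(i,j,n)$, and put $Y=(X_1,\ldots,X_N)$.

User 3 recovers the whole library from $(Y,Z_3)$, so $H(Y)\ge N-M$. User 1 recovers $W_i$ from each $(X_n,Z_1)$, so

$$
H(X_n\mid Z_1,W_i)=H(X_n\mid Z_1)-H(W_i\mid Z_1)\le R(3)-(1-\mu).
$$

Hence $H(Y\mid Z_1)\le1+N(R(3)-1+\mu)$, and the same bound holds for $H(Y\mid Z_2)$.

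Since $I(Y;Z_1)\le I(Y,Z_2;Z_1)\le I+H(Y\mid Z_2)$, we have

$$
N-M\le H(Y)\le H(Y\mid Z_1)+H(Y\mid Z_2)+I.
$$

Substituting the two bounds gives

$$
2R(3)\ge3-3\mu-\frac{I+2}N. \tag{15}
$$

Adding (14) and (15) eliminates $I$ and proves (10). ∎
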